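# Gain and period limits of rhythmic control with delayed measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a constant gain and a measurement that is $\tau$ iterations old, Ott–Grebogi–Yorke (OGY) control is restricted to Lyapunov numbers $|\lambda|<1+1/\tau$. A time-dependent gain can cross this border, and we determine what gain and period this requires. For gains bounded by $K\ge1/\tau$ the exact border is $(1+1/\tau)(K\tau)^{1/(\tau+1)}$. It is reached by rhythmic control, and no nonlinear or memory rule obeying the same bound goes further. For unbounded gains of period $p$, the border stays at $1+1/\tau$ if $p$ divides $\tau$, and it is $(\tau+1)/\sqrt{\tau(\tau-1)}$ for $p=2$ and odd $\tau\ge3$. Every $p\le\tau$ requires $|\lambda|^\tau<4p$, which is sharp up to a constant factor at $p=\tau-1$. For fixed period and long delay, the best universal bound on $\tau\ln|\lambda|$ is $\ln16$. The exact gain border is also given for difference control, for all $\lambda<-1$ and for $\lambda$ above an explicit positive value.

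## I. Introduction

A controller acting on a chaotic system rarely knows the present state. Measurement, computation and signal transport take time, during which the trajectory moves away from the unstable orbit. For the OGY method [1] and for difference control [2], Claussen [3] has shown that this delay limits the Lyapunov numbers a constant gain can stabilize. Here we keep both feedback rules, let the gain depend on time, and ask where the borders move.

Near a fixed point $x^*=0$ of the map $x_{t+1}=f(x_t,r_0+r_t)$, the linearized dynamics is

$$x_{t+1}=\lambda x_t+u_t,\qquad u_t=\mu r_t, \tag{1}$$

where $\lambda=\partial f/\partial x$, $|\lambda|>1$, and $\mu=\partial f/\partial r\neq0$. For a delay of $\tau\ge1$ steps the OGY rule reads

$$u_t=k_t\,x_{t-\tau}, \tag{2}$$

with real gains $k_t$. We call the control *rhythmic* with period $p$ if $k_{t+p}=k_t$. Its Floquet multipliers are the eigenvalues of the $p$-step matrix in delayed coordinates. Control succeeds if they all have modulus below one, and it is *deadbeat* if they all vanish. All statements below concern Eq. (1). Successful control implies local exponential stability for a continuously differentiable $f$.

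The substitution $x_t\to(-1)^tx_t$ changes $(\lambda,k_t)$ into $(-\lambda,(-1)^{\tau+1}k_t)$, so for OGY control we may assume $\lambda>1$. The substitution $x_t\to r^tx_t$ with $0<r<1$ gives

$$(\lambda,k_t)\to(r\lambda,\;r^{\tau+1}k_t) \tag{3}$$

and multiplies the Floquet multipliers by $r^p$. The Lyapunov numbers controllable with period $p$ therefore form an open interval $|\lambda|<\lambda_{\max}(\tau,p)$.

Two extremes are known. A constant gain has

$$\lambda_{\max}(\tau,1)=1+\frac1\tau \tag{4}$$

[3,4], so the Lyapunov exponent $\Lambda=\ln|\lambda|$ obeys $\Lambda\tau<1$. On the other hand, one kick with $k=-\lambda^{\tau+1}$ in every $p\ge\tau+1$ steps is deadbeat for any $\lambda$ [6], following an idea of Refs. [2,5]. The size of this kick is the drawback noted in Ref. [3], and predictive memory control [6] starts with an equally large one. In control engineering, switching the gain off for at least one delay time is known as act-and-wait control [7,8], and periodic deadbeat gains have been constructed for general linear systems [9].

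To our knowledge these constructions leave two questions open. How small can the gain be made by any controller? And what can be achieved with a period $p\le\tau$, which is too short to wait out the delay?

## II. Delayed control with bounded gain

We first require $|k_t|\le K$ and leave the period free. As a simple case take $\tau=1$ and $\lambda=3$. No constant gain works, and a single deadbeat kick needs $|k|=9$. But the gains

$$(k_0,\dots,k_4)=(-3,-3,-3,-3,0)$$

turn the freely escaping trajectory $x_{-1}=1/3$, $x_0=1$ into $2,3,3,0,0$. The last step has no feedback and leaves every trajectory freely escaping, so repeating this sequence is deadbeat.

For general $\tau$ and $\lambda$, define

$$K_c=\max_{1\le\rho\le\lambda}\rho^\tau(\lambda-\rho)=
\begin{cases}\lambda-1,&\lambda\le1+1/\tau,\\[1mm]
\dfrac{\tau^\tau}{(\tau+1)^{\tau+1}}\,\lambda^{\tau+1},&\lambda\ge1+1/\tau.\end{cases} \tag{5}$$

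*For $K>K_c$ there is a successful rhythmic control with $|k_t|\le K$, which is deadbeat if $\lambda\ge1+1/\tau$. For $K\le K_c$ control is impossible for every rule that satisfies*

$$|u_t|\le K\max_{s\le t-\tau}|x_s|. \tag{6}$$

Condition (6) restricts only the size of the control amplitude. The rule may be nonlinear or random, and it may store earlier measurements and amplitudes. Solving for $\lambda$ gives our first main result, the border

$$\lambda_{\rm b}(K)=\begin{cases}1+K,&K\le1/\tau,\\[1mm]
\left(1+\dfrac1\tau\right)(K\tau)^{1/(\tau+1)},&K\ge1/\tau.\end{cases} \tag{7}$$

The limit (4) is the point where the two branches join.

**Failure for $K\le K_c$.** Let $\rho$ be the maximizer in Eq. (5), and switch control on at $t=0$ for the free history $x_s=\lambda^sx_0$, $s\le0$, with $x_0>0$. Suppose that $x_s\ge\rho x_{s-1}>0$ for all $s\le t$, as is true for $t=0$. The maximum in Eq. (6) is then $x_{t-\tau}\le\rho^{-\tau}x_t$, so

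$$x_{t+1}\ge(\lambda-K\rho^{-\tau})\,x_t\ge\rho x_t .$$

By induction $x_t\ge x_0$ for all $t\ge0$, however small $x_0$ is.

**Control for $K>K_c$.** Let $X_t$ be the solution with history $X_s=\lambda^s$, $s\le0$, and gain $-K$ from $t=0$ on. As long as it stays positive, the ratios $\rho_t=X_{t+1}/X_t$ obey

$$\rho_t=\lambda-\frac{K}{\rho_{t-1}\cdots\rho_{t-\tau}}\quad(t\ge0),\qquad\rho_t=\lambda\quad(t<0). \tag{8}$$

The right side increases in each argument and $\rho_0<\lambda$, so the ratios are nonincreasing. There are two possibilities.

1. There is a first $N$ with $X_N\le0$. We then replace the last gain by $k_{N-1}=-\lambda X_{N-1}/X_{N-1-\tau}\in[-K,0)$, which makes $X_N=0$.
2. All $X_t$ are positive. Then the product in Eq. (8) exceeds $K/\lambda$, and $\rho_t$ tends to a positive solution of $\rho^\tau(\lambda-\rho)=K$. Since $K>K_c$, this limit is below one. We choose $N$ with $\lambda^\tau X_N<1$.

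Now apply these $N$ gains, wait for $\tau$ steps with zero gain, and repeat. After each waiting phase the delayed coordinates of any solution are proportional to $(1,\lambda^{-1},\dots,\lambda^{-\tau})$. The only multiplier that can differ from zero is therefore $\lambda^\tau X_N$, and control succeeds. For $\lambda\ge1+1/\tau$, the value $K_c$ is the maximum of $\rho^\tau(\lambda-\rho)$ over all $\rho>0$. This excludes the second possibility, so the control is deadbeat.

In the deadbeat range the period can be estimated. For $t\ge\tau$, Eq. (8) gives

$$\lambda-\rho_t\ge K\rho_{t-\tau}^{-\tau}\ge(K/K_c)(\lambda-\rho_{t-\tau}).$$

Starting from $\lambda-\rho_0=K\lambda^{-\tau}$, we obtain for $K_c<K<\lambda^{\tau+1}$

$$N\le1+\tau\left\lceil\frac{\ln(\lambda^{\tau+1}/K)}{\ln(K/K_c)}\right\rceil . \tag{9}$$

The gain of a single kick can thus be lowered by any factor below $(\tau+1)^{\tau+1}/\tau^\tau$, a number larger than $e\tau$. Its exponential growth with $\tau$ cannot be avoided by any controller.

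The constant $\tau^\tau/(\tau+1)^{\tau+1}$ and the ratio argument are familiar from the oscillation theory of delay difference equations [10], and the waiting phase is that of Refs. [6–8]. Together they identify the oscillation threshold as the exact gain border.

## III. Stability borders by the Floquet determinant

We now fix a period $p\le\tau$ and allow gains of any size. A number $1/W$ is a Floquet multiplier exactly if there is a nonzero solution with $x_{t+p}=x_t/W$ for all integers $t$. Writing $W=w^p$ and $x_t=w^{-t}\phi_t$ with $p$-periodic $\phi_t$, we have

$$\phi_{t+1}=\lambda w\phi_t+k_tw^{\tau+1}\phi_{t-\tau}.$$

Let $(S\phi)_t=\phi_{t-1}$ be the cyclic shift and $D=\mathrm{diag}(k_{t-1})$. Control succeeds exactly if the $p\times p$ determinant

$$\det\left(1-\lambda wS-w^{\tau+1}DS^{\tau+1}\right) \tag{10}$$

has no zero in $|w|\le1$.

For $\omega^p=1$, conjugation with $\mathrm{diag}(\omega^t)$ replaces $w$ by $\omega w$. The determinant is therefore a polynomial $P(W)$. Its terms without a gain factor add up to $1-\lambda^pW$. A term with $j\ge1$ gain factors and $i$ factors $\lambda w$ has degree $j\tau+(i+j)$ in $w$, where $1\le i+j\le p$. Exactly one multiple of $p$ lies in this range, so

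$$P(W)=1-\lambda^pW+\sum_{j=1}^pc_jW^{n_j},\qquad n_j=\lfloor j\tau/p\rfloor+1 . \tag{11}$$

Since $p\le\tau$, we have $2\le n_1<\dots<n_p$. Fejér's bound for polynomials with gaps (Appendix A) then gives

$$\lambda_{\max}(\tau,p)^p\le\prod_{j=1}^p\left(1+\frac1{\lfloor j\tau/p\rfloor}\right). \tag{12}$$

For $p=1$ this is Eq. (4).

To simplify the bound, raise it to the power $\eta=\tau/p\ge1$. With $m=\lfloor\eta\rfloor$, the first factor is below $(1+1/m)^{m+1}\le4$. For $j\ge2$ the factor is at most $(1-1/(j\eta))^{-\eta}\le j/(j-1)$, by Bernoulli's inequality. Hence

$$\lambda_{\max}(\tau,p)^\tau<4p\qquad(p\le\tau). \tag{13}$$

In particular, $\tau+1$ is the shortest period that controls arbitrary Lyapunov numbers.

How much of this range can be used depends on the remainder of $\tau$ modulo $p$. The following four statements form our second main result.

**Periods dividing the delay.** Here modulating the gain does not move the border at all (Appendix B):

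$$\lambda_{\max}(\tau,p)=1+\frac1\tau\qquad\text{if } p \text{ divides }\tau . \tag{14}$$

The upper bound also holds for the geometric mean of $|\lambda_t|$ if the local Lyapunov numbers vary with period $p$. It thus covers a period-$p$ orbit that is measured with a delay of whole periods and controlled with a separate gain at each of its points.

**Period two.** Even delays fall under Eq. (14), and $\tau=1$ has no limit. For the remaining delays the bound (12) is attained (Appendix C):

$$\lambda_{\max}(\tau,2)=\frac{\tau+1}{\sqrt{\tau(\tau-1)}}\qquad(\tau=3,5,7,\dots). \tag{15}$$

For $\tau=3$, alternating between two gains raises the border from $4/3$ to $4/\sqrt6\approx1.63$. For large odd $\tau$ it raises the limit on $\Lambda\tau$ from $1$ to $3/2$.

**Period $\tau-1$.** This period reaches the bound (13) within a factor of eight (Appendix D):

$$\lambda_{\max}(\tau,\tau-1)^\tau>\tau/2\qquad(\tau\ge3). \tag{16}$$

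The border is thus far from monotonic in the period. The limit on $\Lambda\tau$ is $\ln\tau+O(1)$ at $p=\tau-1$, drops below one at $p=\tau$, and disappears at $p=\tau+1$.

**Long delays.** For a fixed period, define

$$A_p=\limsup_{\tau\to\infty}\;\tau\ln\lambda_{\max}(\tau,p),$$

so that $A_1=1$ and $A_2=3/2$. Equation (13) would allow $A_p$ to grow like $\ln p$. Instead it saturates (Appendix E):

$$A_p<\ln16\quad\text{for all }p,\qquad\lim_{p\to\infty}A_p=\ln16\approx2.77 . \tag{17}$$

The constant comes from the elliptic modular function. Geometric function theory has been applied to delayed feedback before [14], and the modular function also appears in simultaneous stabilization [15].

## IV. Stabilizing unknown fixed points with bounded gain

If the position of the fixed point is uncertain, one uses the difference rule

$$u_t=k_t\,(x_{t-\tau}-x_{t-\tau-1}). \tag{18}$$

A constant gain controls only the unstable fixed points with $\lambda_{\inf}<\lambda<-1$, where $\lambda_{\inf}=-(2\tau+3)/(2\tau+1)$ [3]. The counterpart of condition (6) is

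$$|u_t|\le K\max_{s\le t-\tau}|x_s-x_{s-1}|. \tag{19}$$

We introduce

$$H(z)=\frac{z^{\tau+1}(\lambda-z)}{z-1},\qquad\Psi(z)=(\tau+1)z^2-(\tau\lambda+\tau+2)z+(\tau+1)\lambda,$$

which are related by $H'/H=-\Psi/[z(\lambda-z)(z-1)]$. Let $z_*$ be the negative root of $\Psi$ if $\lambda<0$, and its larger root in the last line below. Put $\lambda_0=9$ for $\tau=1$ and $\lambda_0=2\tau/(\tau-1)$ for $\tau\ge2$. The critical gain is

$$K_c=\begin{cases}(|\lambda|-1)/2,&\lambda_{\inf}\le\lambda<-1,\\
|H(z_*)|,&\lambda\le\lambda_{\inf},\\
H(z_*),&\lambda>\lambda_0 .\end{cases} \tag{20}$$

*For $K>K_c$ a rhythmic gain with $|k_t|\le K$ succeeds, and it is deadbeat in the last two cases. For $K\le K_c$ every rule obeying Eq. (19) fails.*

For $\lambda=-a<-1$, put $y_t=(-1)^tx_t$. Then $|x_s-x_{s-1}|=|y_s+y_{s-1}|$, and the gain $k_t=(-1)^\tau K$ gives

$$y_{t+1}=ay_t-K(y_{t-\tau}+y_{t-\tau-1}).$$

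Both delayed terms have the same sign, so the argument of Sec. II applies with

$$K_c=\max_{1\le\rho\le a}\frac{\rho^{\tau+1}(a-\rho)}{\rho+1}=\max_{1\le\rho\le a}|H(-\rho)| . \tag{21}$$

Indeed, if $y_s\ge\rho y_{s-1}>0$ for $s\le t$, the maximum in Eq. (19) is at most $(\rho+1)\rho^{-\tau-1}y_t$. For $K\le K_c$ and the maximizing $\rho$, this yields $y_{t+1}\ge\rho y_t$.

For $K>K_c$, Eq. (8) is replaced by

$$\rho_t=a-\frac{K\,(1+1/\rho_{t-\tau-1})}{\rho_{t-1}\cdots\rho_{t-\tau}},$$

whose right side again increases in each argument. Either the solution reaches a nonpositive value, or its ratios tend to a solution $\rho\in(0,1)$ of $|H(-\rho)|=K$. The construction is completed by waiting $\tau+1$ steps.

On $0<\rho<a$, the function $|H(-\rho)|$ has a single maximum, at $\rho=-z_*$. This point satisfies $\rho\ge1$ exactly if

$$\Psi(-1)=2\tau+3+(2\tau+1)\lambda\le0,$$

that is, for $\lambda\le\lambda_{\inf}$. In that case $K_c$ is the maximum over all $0<\rho<a$, and the control is deadbeat. This proves the first two lines of Eq. (20). The constant-gain border is again the point where two branches join, with the gain $1/(2\tau+1)$ found in Ref. [3].

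For $\lambda>1$ the two delayed terms have opposite signs and monotonicity is lost. Appendix F proves the third line by a different argument. For example, $\tau=1$ and $\lambda=10$ give $z_*=4$ and $K_c=32$, whereas a single deadbeat kick needs the gain $\lambda^{\tau+2}/(\lambda-1)=1000/9$.

## V. Conclusions

The border $1+1/\tau$ of delayed OGY control can be crossed with a time-dependent gain, but only at a definite cost in gain and period.

If the gain is limited, the exact border is Eq. (7). Rhythmic control with a long active phase reaches it, so memory and nonlinearity offer no further range under the same bound. Equation (20) gives the corresponding result for difference control.

If the period is limited, the relation $\Lambda\tau<1$ survives whenever $p$ divides $\tau$. It becomes $\Lambda\tau<\ln16$ for a fixed period and sufficiently long delay, and $\Lambda\tau<\ln(4p)$ for all $p\le\tau$.

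We have not found a closed formula for $\lambda_{\max}(\tau,p)$ in general. For difference control, the gain border for $1<\lambda\le\lambda_0$ and the dependence on the period remain open. The controllers given here use the known value of $\lambda$, and their sensitivity to noise and parameter errors has not been addressed.

## Appendix A: Two classical criteria

**Fejér's bound** [11]. If $P(W)=1-aW+\sum_jc_jW^{n_j}$, with $2\le n_1<\dots<n_p$, has no zero in $|W|\le1$, then $|a|<\prod_jn_j/(n_j-1)$.

The proof is short. If $P$ has degree at most $n$ and zeros $W_i$ outside the closed unit disk, then on that disk

$$\mathrm{Re}\,\frac{WP'}{P}=\sum_i\mathrm{Re}\,\frac{W}{W-W_i}\le\frac n2 .$$

So $P-WP'/n$ has no zero there either. Applying this with $n=n_p,\dots,n_1$ in turn leaves the polynomial $1-aW\prod_j(1-1/n_j)$, and the bound follows.

**The Hurwitz–Carathéodory theorem** [13]. Let $h$ be analytic in $|\zeta|<1$, vanish at $\zeta=0$ and nowhere else, and omit the value $1$. Then $|h'(0)|\le16$. Equality holds only for $h(\zeta)=J(e^{i\varphi}\zeta)$, where

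$$J(\zeta)=16\,\zeta\prod_{n\ge1}\left(\frac{1+\zeta^{2n}}{1+\zeta^{2n-1}}\right)^8$$

is the elliptic modular function. It satisfies these hypotheses and is unbounded in the disk.

## Appendix B: Periods dividing the delay

A constant gain gives the lower bound in Eq. (14). For the upper bound it suffices to take $p=\tau$. A Floquet solution with multiplier $1/v$ has $x_{t-\tau}=vx_t$, and hence $x_{t+1}=(\lambda+k_tv)x_t$. With $a_t=-k_t/\lambda$, successful control means

$$G(v):=v\prod_{t=0}^{\tau-1}(1-a_tv)\neq\lambda^{-\tau}\qquad\text{for }|v|\le1 .$$

Follow a root $v(y)$ of $G(v)=y$ continuously from $v(0)=0$ to $y=\lambda^{-\tau}$. Replacing it by its conjugate where necessary, we may assume $\mathrm{Im}\,v\ge0$. The path ends outside the closed unit disk, so it first meets the unit circle at some $y_1<\lambda^{-\tau}$. It remains to show

$$y_1\ge(1+1/\tau)^{-\tau}. \tag{B1}$$

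For $y>0$, let $\theta=\arg v\in[0,\pi]$ and $\varphi_t=-\arg(1-a_tv)$. We take $\varphi_t\in[0,\pi]$ for $a_t\ge0$ and $\varphi_t\in[-\pi,0]$ for $a_t<0$. Along the path, $\theta-\sum_t\varphi_t$ is continuous and a multiple of $2\pi$. It vanishes for small $y$, so

$$\sum_t\varphi_t=\theta \tag{B2}$$

throughout. There are three cases for $v(y_1)=e^{i\theta}$.

*The case $0<\theta<\pi$.* Taking the imaginary part of $e^{-i\theta}(1-a_te^{i\theta})$ gives

$$|1-a_te^{i\theta}|=\frac{\sin\theta}{\sin(\theta+\varphi_t)}.$$

By continuity in $a_t$, starting from $a_t=0$, we have $0<\theta+\varphi_t<\pi$. Concavity of $\ln\sin$, Eq. (B2), and the decrease of $(\sin x)/x$ on $(0,\pi)$ give

$$\prod_t\sin(\theta+\varphi_t)\le\sin^\tau\!\left[\left(1+\frac1\tau\right)\theta\right]\le\left(1+\frac1\tau\right)^\tau\sin^\tau\theta .$$

This is Eq. (B1).

*The case $\theta=\pi$.* Here all $\varphi_t\le0$, which contradicts Eq. (B2).

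*The case $\theta=0$.* Here all $\varphi_t\ge0$, so they vanish and all $a_t<1$. We have $G'(1)\ge0$, since otherwise the local inverse of $G$ would give $v(y)>1$ just before $y_1$. This inequality reads $\sum_t(1-a_t)^{-1}\le\tau+1$. The inequality of arithmetic and geometric means then gives Eq. (B1) for $y_1=\prod_t(1-a_t)$.

For nonzero $\tau$-periodic $\lambda_t$, put $a_t=-k_t/\lambda_t$ and replace $\lambda^\tau$ by $\prod_t\lambda_t$. A negative product is reduced to a positive one by $v\to-v$.

## Appendix C: Period two

Let $\tau=2m-1$ with $m\ge2$. Equation (10) gives

$$P(W)=E(W^m)-\lambda^2W,\qquad E(v)=(1-k_0v)(1-k_1v),$$

and the bound (12) is

$$L=\frac{2m^2}{(m-1)(2m-1)}=\frac{(\tau+1)^2}{\tau(\tau-1)}.$$

Take $\lambda^2=L$ and

$$E(v)=1+Av-Bv^2,\qquad A=\frac2{m-1},\qquad B=\frac1{2m-1}.$$

Since $B>0$, the corresponding gains $k_0,k_1$ are real. Direct calculation gives

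$$P(1)=P'(1)=0,\qquad P''(W)=2mW^{m-2}(1-W^m),$$

so $P>0$ on $[0,1)$. Using $E(1)=L$ and $A(1-B)=4B$, we also find

$$|E(e^{i\varphi})|^2=L^2-4B(1-\cos\varphi)^2\le L^2 .$$

By Rouché's theorem, $P(W)-\delta W$ has exactly one zero in $|W|<1$ for every $\delta>0$. A sign change places this zero in $(0,1)$. Any zero of $P$ in the open disk would be a limit of these zeros as $\delta\to0$, and would lie in $[0,1)$. Hence there is none.

The scaling (3) now gives successful control for every $\lambda<\sqrt L$, which proves Eq. (15). The choice of a triple root at the border follows the idea of multiplicity-induced dominancy, studied for time-continuous equations with two delays in Ref. [12].

## Appendix D: Delays with remainder one

Let $\tau=mp+1$ with $m\ge1$ and $p\ge2d\ge2$. We claim that control is possible whenever there is a real polynomial $Q$ of degree at most $d$, with $Q(0)=1$, such that

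$$\lambda^pWQ(W^m)\neq1\qquad\text{for }|W|\le1 . \tag{D1}$$

Choose $k_t=\lambda^2b_t$ for $1\le t\le2d-1$, and $k_t=0$ in the rest of the period, including $t=0$. A Floquet solution has $x_{t-\tau}=vx_{t-1}$ with $v=W^m$. Hence $x_t=\lambda^tQ_t(v)x_0$ for $0\le t\le2d$, where

$$Q_0=Q_1=1,\qquad Q_{t+1}=Q_t+b_tvQ_{t-1}. \tag{D2}$$

A nonzero solution has $x_0\ne0$ and $x_0/W=x_p=\lambda^pQ_{2d}(v)x_0$. So Eq. (D1) with $Q=Q_{2d}$ implies successful control. Since Eq. (D1) is an open condition, it suffices to show that the polynomials $Q_{2d}$ are dense among the admissible $Q$.

Start from any pair $(Q_{2d},Q_{2d-1})$ with constant terms one and degrees at most $d$ and $d-1$. Run Eq. (D2) backwards, as in Euclid's algorithm:

$$b_t=Q_{t+1}'(0)-Q_t'(0),\qquad Q_{t-1}=\frac{Q_{t+1}-Q_t}{b_tv}.$$

As long as $b_t\ne0$, this preserves $Q_t(0)=1$ and $\deg Q_t\le\lfloor t/2\rfloor$. It therefore ends with $Q_1=Q_0=1$. The $b_t$ are rational functions of the starting coefficients. None vanishes identically, because the procedure recovers $b_t=1$ from the pair generated by those values. It thus succeeds for a dense set of starting pairs, which proves the claim.

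For $p=\tau-1$, take $m=1$ and $d=\lfloor p/2\rfloor$, and define $Q$ by

$$1-\lambda^pWQ(W)=\left(1-\frac{\lambda^pW}{d+1}\right)^{d+1}.$$

Then Eq. (D1) holds for $\lambda^p<d+1$. Since $d+1\ge\tau/2$, Eq. (16) follows.

## Appendix E: Long delays

**Upper bound.** Fix $p$. Take a sequence of successfully controlled systems with $\tau\to\infty$ and $a_\tau=\tau\ln\lambda\to A_p$, which is finite by Eq. (13). By Eq. (11), the functions

$$f_\tau(s)=\frac\tau pP(e^{-ps/\tau})=F_\tau(s)+\sum_{j=1}^pC_je^{-\nu_js},\qquad F_\tau(s)=\frac\tau p\left(1-e^{p(a_\tau-s)/\tau}\right),$$

have no zeros in $\mathrm{Re}\,s\ge0$. Here $\nu_j=pn_j/\tau\to j$, and the coefficients $C_j$ depend on $\tau$.

We first show that the $C_j$ stay bounded. Suppose instead that $\max_j|C_j|\to\infty$ along a subsequence. Define $\sigma_\tau>a_\tau$ by

$$\max_j|C_j|e^{-\nu_j\sigma_\tau}=F_\tau(\sigma_\tau).$$

Such a point exists, because the left side decreases to zero and the right side increases from zero. Since $F_\tau(\sigma)\le\sigma-a_\tau$, we have $\sigma_\tau\to\infty$. Moreover,

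$$\left|\frac{F_\tau(\sigma_\tau+s)}{F_\tau(\sigma_\tau)}-1\right|=\frac{|1-e^{-ps/\tau}|}{e^{p(\sigma_\tau-a_\tau)/\tau}-1}\le\frac{|s|\,e^{p|s|/\tau}}{\sigma_\tau-a_\tau},$$

which tends to zero locally uniformly in $s$. Along a further subsequence,

$$\frac{f_\tau(\sigma_\tau+s)}{F_\tau(\sigma_\tau)}\to1+\sum_j\hat C_je^{-js},\qquad\max_j|\hat C_j|=1 .$$

The limit is a nonconstant polynomial in $e^{-s}$ with constant term one, so it has a zero $s_0$. By Hurwitz's convergence theorem, $f_\tau$ then has zeros near $\sigma_\tau+s_0$. These lie in the right half-plane, a contradiction.

Along a subsequence we therefore have

$$f_\tau(s)\to f(s)=s-A_p+q(e^{-s}),$$

where $q$ is a polynomial with $q(0)=0$. The limit is not identically zero, so it has no zeros in $\mathrm{Re}\,s>0$. Consider

$$h(\zeta)=\zeta\,e^{A_p-q(\zeta)}.$$

If $h(\zeta)=1$ for some $|\zeta|<1$, then $s=A_p-q(\zeta)$ satisfies $e^{-s}=\zeta$. This gives $\mathrm{Re}\,s>0$ and $f(s)=0$, which is impossible. So $h$ omits $1$ in the disk. It vanishes only at $0$ and is bounded there, and Appendix A yields $e^{A_p}=h'(0)<16$.

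**Lower bound.** Let $0<a<\ln16$ and $r=e^a/16$. We can write

$$J(r\zeta)=\zeta\,e^{a-q_\infty(\zeta)},$$

where $q_\infty$ is analytic in $|\zeta|<1/r$, has real coefficients, and vanishes at $0$. Since $J(r\zeta)$ omits $1$ on the closed unit disk, so does $\zeta e^{a-q(\zeta)}$ for a Taylor polynomial $q$ of $q_\infty$ of sufficiently high order $d$.

For any $p\ge2d$, take

$$\tau=mp+1,\qquad\lambda^p=e^{a/m},\qquad Q=1-q/m .$$

A violation of Eq. (D1) would give $ve^a(1-q(v)/m)^m=1$ for some $|v|\le1$. As $m\to\infty$, the left side converges uniformly to $ve^{a-q(v)}$, so no violation occurs for large $m$. Since $\tau\ln\lambda\to a$, we obtain $A_p\ge a$ for all $p\ge2d$. This completes the proof of Eq. (17).

## Appendix F: Difference control for positive Lyapunov numbers

Let $\lambda>\lambda_0$. We have $\Psi(1)=\lambda-1>0$ and $\Psi(\lambda)=\lambda^2-\lambda>0$. Also $\Psi(2)=2\tau-(\tau-1)\lambda<0$ for $\tau\ge2$, and $\Psi(3)=9-\lambda<0$ for $\tau=1$. So $\Psi$ has roots

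$$1<\rho_-<\rho<\lambda,$$

with $\rho=z_*>2$, and $\rho>3$ if $\tau=1$. On $(1,\lambda)$, the function $H$ has a local minimum at $\rho_-$ and a local maximum at $\rho$. Put $K_c=H(\rho)$.

**Failure for $K\le K_c$.** Define $\beta=(\lambda-\rho)/\rho$ and $\gamma=\beta/(\rho-1)<\beta$. The condition $H'(\rho)=0$ reads $\tau\beta=1+\gamma$. Let

$$\sum_{t\ge0}g_tv^t=\Big(1-\beta\sum_{j=1}^\tau v^j+\gamma v^{\tau+1}\Big)^{-1},$$

with $g_t=0$ for $t<0$. The bracket equals $(1-v)\sum_{j=0}^\tau(1-\beta j)v^j$. Therefore

$$\sum_{j=0}^{\tau-1}(1-\beta j)\,g_{t-j}=1+\gamma g_{t-\tau}\qquad(t\ge0). \tag{F1}$$

We claim that $\gamma<1$ and

$$0\le g_t\le\frac1{1-\gamma}. \tag{F2}$$

For $\tau=1$ this follows from $\gamma=1/(\rho-2)$ and $g_t=1+\gamma g_{t-1}$.

For $\tau\ge2$ we have $(\tau-1)\beta=1+\gamma-\beta<1$. Thus $\gamma<\beta<1$, and the weights in Eq. (F1) lie in $(0,1]$. We have $g_0=1$; assume Eq. (F2) before a time $t\ge1$. Then Eq. (F1) gives $g_t\le1+\gamma g_{t-\tau}\le1/(1-\gamma)$. The same equation at time $t-1$ gives $\sum_{j=1}^\tau g_{t-j}\ge1+\gamma g_{t-\tau-1}$. Hence

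$$g_t=\beta\sum_{j=1}^\tau g_{t-j}-\gamma g_{t-\tau-1}\ge\beta-\gamma(1-\beta)g_{t-\tau-1}\ge\frac{\beta-\gamma}{1-\gamma}>0,$$

which proves the claim.

Now take a positive free history, with $u_s=0$ for $s<0$, and any rule obeying Eq. (19). Put

$$e_s=u_s+K_c(x_{s-\tau}-x_{s-\tau-1}),\qquad\Delta_s=\rho^{-s}(x_s-\rho x_{s-1}).$$

Since $K_c=(\beta+\gamma)\rho^{\tau+1}=\gamma\rho^{\tau+2}$, Eq. (1) becomes, for all integers $s$,

$$\Delta_{s+1}-\beta\sum_{j=1}^\tau\Delta_{s+1-j}+\gamma\Delta_{s-\tau}=\rho^{-s-1}e_s .$$

The sequence $g_j$ is bounded, and $\Delta_s$ decays geometrically as $s\to-\infty$. Convolution with $g$ is therefore absolutely convergent and gives

$$\Delta_{t+1}=\sum_{j\ge0}g_j\,\rho^{\,j-t-1}e_{t-j}. \tag{F3}$$

Suppose that $x_s\ge\rho x_{s-1}>0$ for all $s\le t$, as is true for $t=0$. Because $\rho>2$, the differences $x_s-x_{s-1}$ are positive and increasing up to time $t$. Equation (19) then gives $e_s\ge0$ for $s\le t$, and Eq. (F3) yields $x_{t+1}\ge\rho x_t$. By induction the trajectory escapes.

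**Control for $K>K_c$.** It suffices to treat $K$ slightly above $K_c$. Let $X_t$ be the solution with history $X_s=\lambda^s$, $s\le0$, and gain $-K$ from $t=0$ on. Its characteristic polynomial is

$$\chi(z)=z^{\tau+1}(z-\lambda)+K(z-1),$$

whose roots solve $H(z)=K$. All positive roots lie below $\rho_-$. By continuity from $K=K_c$, there is also a complex root $z_1$ close to $\rho$, so $|z_1|>\rho_-$.

Write $\chi(z)=(z-z_1)\chi_1(z)$ and $\ell_t=\chi_1(T)X_{t-\tau-1}$, where $T$ is the forward shift. Then $\ell_{t+1}=z_1\ell_t$ for $t\ge0$, and

$$\ell_0=\lambda^{-\tau-1}\chi_1(\lambda)=\frac{K(\lambda-1)}{\lambda^{\tau+1}(\lambda-z_1)}\ne0 .$$

The radius of convergence $R$ of the rational function $\sum_{t\ge0}X_tw^t$ therefore satisfies $1/R\ge|z_1|$. If all $X_t$ were positive, Pringsheim's theorem would make $w=R$ a pole. Then $1/R>\rho_-$ would be a positive root of $\chi$, which is impossible.

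Thus there is a first $N$ with $X_N\le0$. Setting the last gain to zero would give $X_N=\lambda X_{N-1}>0$, so some last gain in $[-K,0)$ gives $X_N=0$. Waiting $\tau+1$ steps and repeating yields deadbeat control, as in Sec. II.

## References

[1] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] S. Bielawski, D. Derozier, and P. Glorieux, Phys. Rev. A **47**, R2492 (1993).

[3] J. C. Claussen, *Stability borders of feedback control of delayed measured systems*, arXiv:nlin/0204031.

[4] S. A. Kuruklis, J. Math. Anal. Appl. **188**, 719 (1994).

[5] H. G. Schuster and M. B. Stemmler, Phys. Rev. E **56**, 6410 (1997).

[6] J. C. Claussen and H. G. Schuster, *Improved control of delayed measured systems*, arXiv:chao-dyn/9810029; reviewed in J. C. Claussen, arXiv:0712.4221.

[7] T. Insperger and G. Stépán, IET Control Theory Appl. **1**, 553 (2007).

[8] T. Insperger, P. Wahi, A. Colombo, G. Stépán, M. di Bernardo, and S. J. Hogan, J. Vib. Control **16**, 1209 (2010).

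[9] B. Zhou, W. Michiels, and J. Chen, *Fixed-time stabilization of linear delay systems by smooth periodic delayed feedback*, IEEE Trans. Autom. Control **67**, 557 (2022).

[10] L. H. Erbe and B. G. Zhang, Differential Integral Equations **2**, 300 (1989).

[11] L. Fejér, Math. Ann. **65**, 413 (1908).

[12] S. Fueyo, G. Mazanti, I. Boussaada, Y. Chitour, and S.-I. Niculescu, *Insights into the multiplicity-induced-dominancy for scalar delay-differential equations with two delays*, arXiv:2107.11348.

[13] Z. Nehari, Amer. J. Math. **69**, 70 (1947); *Conformal Mapping* (McGraw-Hill, New York, 1952), Chap. VI.

[14] A. Solyanik, *A-stabilization and the ranges of complex polynomials on the unit disk*, arXiv:1701.04784.

[15] X. Ji, L. Wang, and W. Yu, *The exact stabilizability threshold for the Belgian chocolate problem*, arXiv:2611.38786.
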